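\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\by}{\bar y}
\newcommand{\Dom}{\mathrm{Dom}(\cA)}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
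\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\Large Spatial reaction networks with mobile low-abundance species:\\ the multi-scale limit and its optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the two-scale limit of the spatial measure-valued model for chemical reaction networks of Popovic and V\'eber. Their convergence theorem assumes that low-abundance species are immobile, that the limiting martingale problem has at most one solution, and that the total mass has uniformly bounded moments. We remove these three assumptions. The limit exists and is unique up to its explosion time, and convergence holds for all times if and only if the limit does not explode. For smooth rates and well-prepared initial data, the joint trajectory of the low-abundance molecules, stopped when the mass reaches a fixed level, converges in total variation at rate $1/N$. This rate is optimal, and in general no polynomial rate holds without the stopping. For the abundant species we obtain the optimal bounded-Lipschitz rate in every dimension, and a central limit theorem.
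\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{AMS subject classification.} 60F17, 60J80, 92C45. \emph{Keywords and phrases.} Measure-valued process, chemical reaction network, multi-scale limit, rate of convergence, piecewise deterministic Markov process.}}

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine when, and how accurately, a spatial reaction network with two orders of abundance can be replaced by a hybrid model. In the hybrid model, species with of the order of $N$ molecules are described by concentrations, and species with a few molecules are kept as random particles. Gene expression is the standard example: a few mRNA molecules move through a cell and produce many proteins, which in turn regulate transcription.

Popovic and V\'eber \cite{PV} introduced a measure-valued model for such systems, with reactions of any order, and proved that it converges in distribution as $N\to\infty$ \cite[Theorem~2.10]{PV}. (We use the numbering of the arXiv version.) Their theorem has three restrictions. The low-abundance species must sit at fixed points, and the mobile case is left open in \cite[Remark~2.8]{PV}. Uniqueness for the limiting martingale problem is assumed. So is a moment bound on the total mass, uniform in $N$. The identification of the limit as a piecewise deterministic Markov process (PDMP) needs further hypotheses \cite[Proposition~2.11]{PV}, and no rate is given.

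More is known for well-mixed networks, whose hybrid limits were derived in \cite{CDMR,KK}. Jahnke and Kreim \cite{JK} obtained, for a class of such networks, an error of order $1/N$ for the law of the low-abundance counts at a fixed time. Huguet \cite{Hu} used a pathwise coupling to prove an error bound of order $N^{-1/2}$ for whole trajectories, together with a central limit theorem. Two-scale limits of lattice models are studied in \cite{DN,DH}.

For particles in continuous space, the quantitative results that we know of concern a single order of abundance. The mean-field limit of \cite{IMS} is complemented by a fluctuation theorem in \cite{HIMS}, and entropy bounds for bimolecular reactions are proved in \cite{LLN}. For branching diffusions whose motions interact, a feature not covered here, weak rates are given in \cite{CRT}, and bounded-Lipschitz rates in \cite{FM} (of order $N^{-1/4}$ at best when $d\le3$).

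We first prove the multi-scale limit with none of the three restrictions (Theorem~\ref{thm:limit}), and show that the uniqueness assumed in \cite{PV} always holds (Theorem~\ref{thm:MP}). We then give rates (Theorem~\ref{thm:rates}). The main one says that the law of the whole trajectory of the low-abundance molecules is within $O(1/N)$ of its limit in total variation, although the rates of their reactions fluctuate at order $N^{-1/2}$. We have not found this path-space bound in the literature, even for well-mixed networks. We also obtain a central limit theorem (Theorem~\ref{thm:CLT}). Proposition~\ref{prop:sharp} shows that the exponents are optimal, and that the stopping used in our estimates is necessary in general. The range of interaction is fixed throughout, and the constants depend on the time horizon.

The proofs use the reference probability method of filtering theory (see \cite{Br}). We change the measure so that the low-abundance molecules no longer feel the others, and condition on their entire trajectory. What remains is a single-scale particle system in a given environment, and a likelihood ratio which is a smooth functional of that system. The fluctuations of order $N^{-1/2}$ are centred to leading order, so they cancel in the expectation of the likelihood ratio. We also borrow the truncation of rates from \cite{CDMR}, the Gronwall argument in mild form from \cite[Lemma~4.2]{PV}, and a Fourier smoothing argument from \cite{BL}.

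Section~\ref{s:model} contains the model and the results. The convergence theorem and the rates are proved in Section~\ref{s:proof}. Fluctuations and lower bounds are treated in Section~\ref{s:further}, and the martingale problem in Appendix~\ref{s:app}.

\section{The reaction process -- Definition and multi-scale analysis}\label{s:model}

\subsection{The model}

Let $E\subset\bR^d$ be compact. The finite set $\cT$ of species is split into \emph{abundant} species $\cT_b$ and \emph{scarce} (low-abundance) species $\cT_s$. Put $\cP=\cT\times E$ and $\cP_b=\cT_b\times E$. Let $\cM$ be the space of finite measures on $\cP$ with the weak topology, and write $|M|=\la M,1\ra$. The supremum norm is $\|\cdot\|$, and $\bB$ is the unit ball of $\cC(\cP_b)$. The state of the system is
\[
M^N_t=\mu^N_t+\zeta^N_t,
\]
where $\mu^N_t$ gives mass $1/N$ to each abundant molecule and $\zeta^N_t$ gives mass $1$ to each scarce molecule.

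There are finitely many reactions. Reaction $r$ has reactants of species $A^r_1,\dots,A^r_{k_r}$, of which the first $b_r$ are abundant and the others scarce. The reactants with index in a given set $J_r$ are consumed. The others are catalysts and are left untouched. Products of species $B^r_1,\dots,B^r_{k'_r}$ are created at the location $\by$ of the reaction. The reaction is \emph{fast}, written $r\in R_f$, if it neither consumes nor creates a scarce molecule. Otherwise it is \emph{slow}, written $r\in R_s$.

Let $\varrho_r$ be a finite measure on $E$, let $\Gamma$ be a proximity kernel, and set $\gamma^{\by}_{r,i}(x,y)=\1_{\{x=A^r_i\}}\Gamma(y-\by)$. In state $M$, each ordered tuple $(p_1,\dots,p_{k_r})$ of distinct molecules undergoes reaction $r$ at a location in $d\by$ at rate
\begin{equation}\label{rate}
N^{\1_{\{r\in R_f\}}-b_r}\;h^N_r\big(\by,\la M,\Psi_{r,\by}\ra\big)\prod_{i=1}^{k_r}\gamma^{\by}_{r,i}(p_i)\;\varrho_r(d\by).
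\end{equation}
The following \underline{\bf Assumptions} are in force throughout.
\begin{enumerate}
\item[(H0)] Between reactions, molecules keep their species and move independently, with continuous paths, according to a Feller semigroup $(P_t)$ on $\cC(\cP)$ with generator $\cA$.
\item[(H1)] $\Gamma\ge0$ is continuous. The functions $\Psi_{r,\by}\ge0$ are continuous on $\cP$, measurable in $\by$ and uniformly bounded. The functions $h^N_r,h_r:E\times\bR_+\to\bR_+$ are measurable, and continuous in the second variable. The function $h_r(\cdot,0)$ is $\varrho_r$-integrable, and $h_r(\by,\cdot)$ is Lipschitz on bounded intervals, uniformly in $\by$. For every $a>0$,
\[
\delta_N(a):=\sum_r\int_E\sup_{a'\le a}|h^N_r(\by,a')-h_r(\by,a')|\,\varrho_r(d\by)
\]
is finite and tends to $0$. Finally, $\zeta^N_0=\zeta_0$ is fixed, and there is a finite measure $m_0$ such that $\la\mu^N_0,f\ra\to\la m_0,f\ra$ in $L^2$ for every $f\in\cC(\cP_b)$.
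\end{enumerate}
The total reaction rate is bounded while the mass is bounded. Hence $M^N$ is defined, one reaction at a time, until its mass becomes unbounded. We allow this explosion to happen.

\begin{remark}\label{rmk:PV}
The setting of \cite[Section~2.3]{PV} is the case where molecules follow reflected diffusions or stay at fixed sites, and all scarce species are of the second kind. Our $h_r^N$ is their $\widetilde h^N_r$, and $R_f$ is their $R^{n\ell}$: by their Assumption (B0), a scarce reactant of such a reaction is recreated where it was, so it is a catalyst. Their Assumptions (A1), (A2) and (B1) imply our conditions on the rates. They allow random initial states converging in distribution. Skorokhod's representation and conditioning reduce this to (H1), because their scarce configurations form a discrete set.

We leave a mobile scarce catalyst in place, as is done in \cite[Example~2.2]{PV}. If each fast reaction moved it to $\by$, it would make of the order of $N$ macroscopic jumps per unit time, and there could be no convergence in the Skorokhod space.
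\end{remark}

\subsection{Construction of the limit}

For a scarce configuration $\zeta$, let $w_r(\by,\zeta)=\sum_\iota\prod_{i>b_r}\gamma^{\by}_{r,i}(\iota_i)$, where $\iota=(\iota_i)_{b_r<i\le k_r}$ runs over the ordered tuples of distinct molecules of $\zeta$. (Thus $w_r=1$ if $b_r=k_r$.) For a finite measure $m$ on $\cP_b$ and $f\in\cC(\cP_b)$, define
\begin{align}
\pi_r(m,\zeta;d\by,dp)&=h_r\big(\by,\la m+\zeta,\Psi_{r,\by}\ra\big)\,w_r(\by,\zeta)\prod_{i\le b_r}\gamma^{\by}_{r,i}(p_i)\;m^{\otimes b_r}(dp)\,\varrho_r(d\by),\label{pi}\\
\Delta_rf(\by,p)&=\sum_{j:\,B^r_j\in\cT_b}f(B^r_j,\by)-\sum_{i\in J_r,\,i\le b_r}f(p_i),\qquad
\la\beta(m,\zeta),f\ra=\sum_{r\in R_f}\int\Delta_rf\,d\pi_r(m,\zeta).\nonumber
\end{align}
The \emph{mark} $\theta=(r,\by,\iota)$ of a slow reaction consists of its index, its location and its scarce reactants. Let $\kappa(\zeta,d\theta)$ be the measure on marks which equals $\prod_{i>b_r}\gamma^{\by}_{r,i}(\iota_i)\varrho_r(d\by)$ for each $r\in R_s$ and each $\iota$, and put
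\begin{equation}\label{lambda}
\lambda(\theta,m,\zeta)=h_r\big(\by,\la m+\zeta,\Psi_{r,\by}\ra\big)\int\prod_{i\le b_r}\gamma^{\by}_{r,i}(p_i)\;m^{\otimes b_r}(dp).
\end{equation}

A \emph{history} $\omega$ records the paths of the labelled scarce molecules and the times and marks of the slow reactions. It determines the scarce configuration $\zeta_t$ at all times. The \emph{flow} $m^\omega$ driven by $\omega$ is the solution of
\begin{equation}\label{flow}
\la m_t,f\ra=\la m_0,P_tf\ra+\int_0^t\la\beta(m_s,\zeta_s),P_{t-s}f\ra\,ds,\qquad f\in\cC(\cP_b).
\end{equation}
It is well defined by Theorem~\ref{thm:limit}$(i)$ below. Set
\[
\tau_K(\omega)=\inf\{t:|m^\omega_t|+|\zeta_t|\ge K\},\qquad \tau_\infty=\lim_{K\to\infty}\tau_K .
\]
In the limiting system, scarce molecules move according to $(P_t)$, and slow reactions occur at rate $\lambda(\theta,m_t^\omega,\zeta_{t-})\kappa(\zeta_{t-},d\theta)$. Only their effect on the scarce molecules is retained. This rate depends only on the past of $\omega$, and its total is bounded before $\tau_K$. We therefore obtain a random history $\omega$ and a Markov process
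\[
M_t=m^\omega_t+\zeta_t,\qquad t<\tau_\infty .
\]
When the scarce molecules are immobile, $M$ is the PDMP described in \cite{PV}.

\subsection{Convergence, rates and fluctuations}

Fix $T>0$ and $K>|M_0|$. Write $T_K=T\wedge\tau_K(\omega)$, and let $\bar\omega$ be $\omega$ stopped at $T_K$. Let $\omega^N$ be the history of the $N$-th system, and define $T^N_K$ and $\bar\omega^N$ from it in the same way. We compare $\mu^N$ with the flow driven by its own history:
\[
\xi^N_t=\mu^N_t-m_t^{\omega^N}.
\]
If $M^N$ explodes before $T_K^N$ is passed, we let $\bar\omega^N$ be a cemetery point, at which test functions vanish, and we regard $\xi^N$ as infinite. We write $d_{\TV}$ for the total variation distance between laws. We write $\|\xi\|_{\BL}$ for the supremum of $\la\xi,f\ra$ over the $f\in\bB$ that are $1$-Lipschitz in the space variable.

\begin{theorem}\label{thm:limit}
Suppose that (H0) and (H1) hold.

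$(i)$ For every history, \eqref{flow} has a unique weakly continuous nonnegative solution, defined until its mass becomes unbounded.

$(ii)$ For all $T$ and $K$, we have $d_{\TV}(\bar\omega^N,\bar\omega)\to0$, and $\sup_{t\le T^N_K}\|\xi^N_t\|_{\BL}\to0$ in probability.

$(iii)$ The following are equivalent:
\begin{enumerate}
\item[(a)] $\tau_\infty=\infty$ a.s.;
\item[(b)] $\lim_{K\to\infty}\limsup_N\bP(\sup_{t\le T}|M^N_t|\ge K)=0$ for every $T$;
\item[(c)] $M^N$ converges in distribution in $D_{\cM}[0,\infty)$.
\end{enumerate}
The limit in (c) is then $M$. In (c), $M^N$ is stopped when its mass reaches $N$, so that it is defined for all times.
\end{theorem}

In the setting of \cite{PV}, a slow reaction $r$ changes $\zeta$ by a fixed signed measure $s_r$. Its total rate in the limit is $\Lambda_r(M)=\int d\pi_r(m,\zeta)$, where $M=m+\zeta$ and $w_r$ is a product involving falling factorials of the scarce masses. The martingale problem of \cite[Theorem~2.10]{PV} is the one for the operator
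\begin{equation}\label{MP}
F'(\la M,f\ra)\big(\la m,\cA f\ra+\la\beta(m,\zeta),f\ra\big)+\sum_{r\in R_s}\Lambda_r(M)\big[F(\la M+s_r,f\ra)-F(\la M,f\ra)\big]
\end{equation}
acting on $M\mapsto F(\la M,f\ra)$. Here $F$ is $\cC^1$ with $F$ and $F'$ bounded, and $f$ is in the space $\cC^{2,\bot}$ of $\cC^2$ functions with zero normal derivative. Solutions are c\`adl\`ag on $[0,\infty)$ and keep the localized species at their sites.

\begin{theorem}\label{thm:MP}
In the setting of \cite[Section~2.3]{PV}, the local martingale problem for \eqref{MP} started at $M_0$ has a solution if and only if $\tau_\infty=\infty$ a.s. In that case every solution has the law of $M$.
\end{theorem}

The moment bound (B2) of \cite{PV} implies (b), by Markov's inequality. So their convergence theorem holds without its uniqueness hypothesis, its limit is always the PDMP, and (B2) can be replaced by the necessary condition (a).

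For rates we need a further \underline{\bf Assumption}. Let $\alpha\in[0,1]$ and $\vep_N=N^{-(1+\alpha)/2}$.
\begin{enumerate}
\item[(H2)] If $\alpha>0$, then $h_r(\by,\cdot)$ has a derivative which is $\alpha$-H\"older on bounded intervals, uniformly in $\by$. Moreover, $\delta_N(a)=O(\vep_N)$ for every $a$, and
\[
\sup_{f\in\bB}\bE\big[\la\mu^N_0-m_0,f\ra^2\big]=O(1/N),\qquad\sup_{f\in\bB}\big|\bE\la\mu^N_0-m_0,f\ra\big|=O(\vep_N).
\]
\end{enumerate}
Mass-action rates, with $h^N_r=h_r$ and with Poisson or i.i.d.\ initial data, satisfy (H2) with $\alpha=1$.

We call the network \emph{first-order} if $h_r^N=h_r$ and $k_r\le1$ for all $r$, and if:
\begin{itemize}
\item every reaction with an abundant reactant is fast, and has $h_r(\by,\cdot)$ constant;
\item for the other reactions, $h_r$ is bounded and the Lipschitz and H\"older conditions hold on all of $\bR_+$;
\item no reaction with a scarce reactant increases the number of scarce molecules.
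\end{itemize}

\begin{theorem}\label{thm:rates}
Suppose that (H0), (H1) and (H2) hold. For all $T$ and $K$ there is a constant $C$ such that the following bounds hold for $N\ge2$.

$(i)$ We have
\[
d_{\TV}(\bar\omega^N,\bar\omega)\le C\,N^{-(1+\alpha)/2}.
\]
More generally, let $f\in\bB$, and let $G(\bar\omega,x)$ be measurable, $\cC^2$ in $x\in\bR$, with $|G|,|\partial_xG|,|\partial_x^2G|\le1$. Then
\[
\big|\bE\,G\big(\bar\omega^N,\la\mu^N_{T^N_K},f\ra\big)-\bE\,G\big(\bar\omega,\la m^\omega_{T_K},f\ra\big)\big|\le C\,N^{-(1+\alpha)/2}.
\]

$(ii)$ For $f\in\Dom$, we have $\bE[1\wedge\sup_{t\le T^N_K}|\la\xi^N_t,f\ra|]\le C(1+\|f\|+\|\cA f\|)N^{-1/2}$. Moreover,
\[
\sup_{t\le T}\bE\big[1\wedge\|\xi^N_{t\wedge T^N_K}\|_{\BL}\big]\le C\begin{cases}N^{-1/2},&d=1,\\(N^{-1}\log N)^{1/2},&d=2,\\N^{-1/d},&d\ge3.\end{cases}
\]

$(iii)$ For a first-order network, no explosion occurs, and $(i)$ and $(ii)$ hold with $K=\infty$.
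\end{theorem}

To describe the fluctuations, take $\alpha>0$, fix $\omega$ and write $m=m^\omega$. Let $D_sf\in\cC(\cP_b)$ be the derivative of $\la\beta(\cdot,\zeta_s),f\ra$ at $m_s$, so that $\la m',D_sf\ra$ is the derivative in the direction $m'$. The operators $D_s$ are uniformly bounded for $s<T_K$. Hence the linear equation
\begin{equation}\label{backward}
\varphi_s=P_{t-s}f+\int_s^tP_{u-s}D_u\varphi_u\,du,\qquad s\le t\le T_K,
\end{equation}
has a unique solution, which we denote by $U_{s,t}f$.

\begin{theorem}\label{thm:CLT}
Suppose that (H0), (H1) and (H2) hold with $\alpha>0$, and that $N\mu^N_0$ is a Poisson point measure with intensity $Nm_0$. Given $\omega$, let $\eta_t(f)$ be a centred Gaussian field. For $t\le t'$, $\varphi_s=U_{s,t}f$ and $\psi_s=U_{s,t'}f'$, let the covariance of $\eta_t(f)$ and $\eta_{t'}(f')$ be
\begin{equation}\label{cov}
\la m_t,f\psi_t\ra+\int_0^t\Big\{\la m_s,\varphi_sD_s\psi_s+\psi_sD_s\varphi_s\ra+\sum_{r\in R_f}\int\big[\Delta_r\varphi_s\Delta_r\psi_s-\Delta_r(\varphi_s\psi_s)\big]d\pi_r(m_s,\zeta_s)\Big\}ds.
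\end{equation}
Let $f_1,\dots,f_l\in\Dom$. Then the $\eta(f_i)$ have continuous versions, and
\[
\bE\,G\Big(\bar\omega^N,\big(\sqrt N\la\xi^N_{\cdot\wedge T^N_K},f_i\ra\big)_{i\le l}\Big)\longrightarrow\bE\,G\Big(\bar\omega,\big(\eta_{\cdot\wedge T_K}(f_i)\big)_{i\le l}\Big)
\]
for every bounded measurable $G$ which is continuous in its second argument on $D_{\bR^l}[0,T]$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
$(i)$ For each $\alpha\in[0,1]$, there is a network satisfying (H0)--(H2) for which $d_{\TV}(\bar\omega^N,\bar\omega)\ge cN^{-(1+\alpha)/2}$ for large $N$, with $c>0$. For $\alpha=1$ it can be taken to have mass-action rates.

$(ii)$ There is a mass-action network with Poisson initial data and $\tau_\infty=\infty$ a.s., for which the total variation distance between the unstopped histories on $[0,4]$ is at least $N^{-o(1)}$.
\end{proposition}

The bounded-Lipschitz rates are optimal too. They are the rates for $N$ independent uniform points in a cube, with no reaction at all (see \cite{AKT} for $d=2$).

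\begin{example}[Diffusing mRNA]
Consider the network $\emptyset\mapsto S$, $S\mapsto S+S'$, $S'\mapsto\emptyset$, $S\mapsto\emptyset$ of \cite[Example~2.13]{PV}, but let the scarce mRNA $S$ diffuse. Transcription is regulated by the abundant protein $S'$ through a Hill function with integer exponent. In the limit, the protein concentration solves a reaction-diffusion equation with the random source $h_2\sum_i\Gamma(X^i_t-\cdot)$, where the $X^i_t$ are the positions of the mRNA molecules. The network is first-order, with $\alpha=1$. For Poisson initial data, the law of all mRNA paths on $[0,T]$ is thus approximated within $O(1/N)$.
\end{example}

\begin{example}[No moments]
Consider $2A\mapsto3A$ and $A\mapsto\emptyset$ for one abundant species, with all molecules at one point and unit rate constants. The limiting mass solves $a'=a^2-a$, so Theorem~\ref{thm:limit}$(iii)$ applies when $a_0\le1$. Yet $M^N$, started from at least two molecules, explodes with positive probability in every time interval. No moment bound holds.
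\end{example}

\section{Proof of the multi-scale limit (Theorems~\ref{thm:limit} and \ref{thm:rates})}\label{s:proof}

We first reduce to networks with globally Lipschitz rates (Section~\ref{ss:cut}). We then change the measure (Section~\ref{ss:measure}), estimate the abundant part given the history (Section~\ref{ss:quenched}), and conclude (Section~\ref{ss:end}). When (H2) is not assumed, we put $\alpha=0$. Constants $c$ and $C$ never depend on $N$ or on $\omega$.

\subsection{Truncation and existence of the flow}\label{ss:cut}

Multiplying $\varrho_r$ by $1+h_r(\cdot,0)$, and dividing $h_r$ and $h_r^N$ by the same function, changes neither the rates nor $\delta_N$. So we may assume that $h_r$ is bounded on $E\times[0,a]$ for every $a$.

For a state $\mu+\zeta$ of the $N$-th system, define $\pi^N_r(\mu,\zeta)$ and $\lambda^N(\theta,\mu,\zeta)$ by \eqref{pi} and \eqref{lambda} with two changes. Replace $h_r$ by $h^N_r$. Replace $\mu^{\otimes b_r}$ by its restriction to tuples of distinct molecules, which removes a mass of at most $b_r^2|\mu|^{b_r-1}/N$. By \eqref{rate}, a fast reaction $r$ occurs at rate $N\pi^N_r$, and slow reactions occur at rate $\lambda^N\kappa$.

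Let $k'=\max_rk'_r$ and $K'=K+k'+2$. Let $\chi:\bR_+\to[0,1]$ be smooth, equal to $1$ on $[0,K'-1]$ and to $0$ on $[K',\infty)$. Put $\delta_N=\delta_N(K'\sup\Psi)$. The \emph{truncated network} is obtained in two steps.
\begin{itemize}
\item Multiply all $h_r$ and $h^N_r$ by $\chi(|M|)$. We may then multiply $\kappa$ by $\1_{\{|\zeta|<K'\}}$ without changing any rate.
\item Replace $h^N_r$ by $h_r$ in the slow reactions. This alters the rates by a total of at most $C\delta_N$. The systems before and after this step can therefore be coupled so that they agree on $[0,T]$ with probability at least $1-C\delta_N$.
\end{itemize}

Let $\bQ$ be the law on $[0,T]$ of the history in which scarce molecules move as usual and slow reactions occur at rate $\kappa(\zeta_{t-},d\theta)$. Denote the times and marks of these reactions by $(t_j,\theta_j)_{j\le n}$.

We say that a function $F$ of a finite measure on $\cP_b$ is \emph{$a$-regular} if there are a probability measure $\nu$ on $\bB$ and functions $DF(m)\in\cC(\cP_b)$, with $\|DF(m)\|\le a$, such that for all $m,m'$,
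\begin{align}
|F(m')-F(m)|&\le a\int|\la m'-m,g\ra|\,\nu(dg),\label{reg1}\\
|F(m')-F(m)-\la m'-m,DF(m)\ra|&\le a\int|\la m'-m,g\ra|^{1+\alpha}\,\nu(dg).\label{reg2}
\end{align}
When $\alpha=0$ we take $DF=0$.

\begin{lemma}\label{lem:tame}
For a truncated network, and for a first-order network (with $\delta_N=0$), there is $c\ge1$ such that, with $z=1+|\zeta|$:
\begin{enumerate}
\item[(T1)] for $f\in\bB$, the function $\la\beta(\cdot,\zeta),f\ra$ is $cz$-regular, and $\beta(m,\zeta)+cm\ge0$;
\item[(T2)] for $r\in R_f$, the mass of $\pi_r(m,\zeta)$ is at most $c(z+|m|)$, and $\|\pi^N_r-\pi_r\|_{\TV}\le c(N^{-1}+\delta_N)$;
\item[(T3)] $\lambda(\theta,\cdot,\zeta)$ is $c$-regular, $0\le\lambda^N\le\lambda\le c$, $\lambda-\lambda^N\le c/N$, and $\kappa(\zeta,\cdot)$ has mass at most $cz$;
\item[(T4)] $\bE_{\bQ}[a^n]<\infty$ for every $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\la\beta(m,\zeta),f\ra$ and $\lambda(\theta,m,\zeta)$ are finite sums of terms
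\[
\int\Phi_u\big(\la m,g^1_u\ra,\dots,\la m,g^q_u\ra\big)\,\varrho(du).
\]
Here $\varrho$ is a finite measure, and the $g^j_u$ are among the uniformly bounded continuous functions $1$, $\Psi_{r,\by}$, $\gamma^{\by}_{r,i}$ and $\gamma^{\by}_{r,i}f$. As $m$ varies, the argument of $\Phi_u$ ranges over a convex cone.

In the truncated network, $\Phi_u$ is a product of a polynomial, $h_r$ and $\chi$. It vanishes unless $|m|+|\zeta|\le K'$, that is, outside a bounded part of the cone. So it is uniformly Lipschitz on the cone, with a uniformly $\alpha$-H\"older gradient if $\alpha>0$. In a first-order network, $\Phi_u$ is either linear or a multiple of $h_r$, with a coefficient that is at most $Cz$ for $\beta$ and equal to $1$ for $\lambda$. In both cases the mean value inequality gives \eqref{reg1} and \eqref{reg2}. The measure $\nu$ is the normalised sum of the images of $\varrho$ under the maps $u\mapsto g^j_u/C$, and $DF(m)=\int\sum_j\partial_j\Phi_u\,g^j_u\,\varrho(du)$ if $\alpha>0$.

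The consumption terms in $\beta(m,\zeta)$ have a bounded density with respect to $m$, which completes (T1). The other bounds in (T2) and (T3) follow from the definitions and from the bound on the mass of tuples with a repetition.

In the truncated network $\kappa$ has bounded mass, so $n$ is dominated by a Poisson variable. In a first-order network, the number $I$ of slow reactions without reactant is Poisson, and there are never more than $|\zeta_0|+k'I$ scarce molecules. Given these reactions, $n-I$ is dominated by a Poisson variable with mean $C(|\zeta_0|+k'I)$. Both cases give (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}$(i)$]
By variation of constants, \eqref{flow} is equivalent to
\[
m_t=e^{-ct}m_0P_t+\int_0^te^{-c(t-s)}\big(\beta(m_s,\zeta_s)+cm_s\big)P_{t-s}\,ds .
\]
For the networks of Lemma~\ref{lem:tame}, (T1) shows that the right-hand side preserves nonnegative weakly continuous paths, and that $\beta(\cdot,\zeta_s)$ is globally Lipschitz in total variation. Picard iteration gives a unique global solution. For a general network, the equation agrees with its truncation up to time $\tau_K$. The truncated solutions are therefore consistent as $K$ grows, and they define the unique maximal solution.
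\end{proof}

\subsection{Change of measure}\label{ss:measure}

Until Step~3 of Section~\ref{ss:end}, the network is truncated or first-order. We write $C_\omega$ for any quantity of the form $C^{1+n}$. By (T4), every $C_\omega$ is $\bQ$-integrable. Since $\bar z:=1+\sup_{t\le T}|\zeta_t|\le C(1+n)$, we have $e^{C\bar z}\le C_\omega$.

For a fixed history $\omega$, let $\bP_\omega$ be the law of the following process $\mu=\mu^N$. It starts from $\mu_0^N$. Its molecules move according to $(P_t)$, and undergo the fast reactions at rates $N\pi^N_r(\mu_{t-},\zeta_{t-})$. At time $t_j$, with $\theta_j=(r,\by,\iota)$, a tuple of $b_r$ distinct abundant molecules is drawn with probability proportional to $\prod_{i\le b_r}\gamma^{\by}_{r,i}(p_i)$. The abundant reactants to be consumed are removed, and the abundant products are added. If all the weights vanish, $\mu$ is left unchanged. By (T2) this process does not explode, and $\sup_{t\le T}|\mu_t|$ is square integrable.

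Write $m=m^\omega$ and set
\begin{equation}\label{x}
x^N_0=\int_0^T\!\!\int\lambda^N(\theta,\mu_s,\zeta_s)\,\kappa(\zeta_s,d\theta)\,ds,\qquad x^N_j=\lambda^N(\theta_j,\mu_{t_j-},\zeta_{t_j-})\quad(1\le j\le n).
\end{equation}
Define $x_0,\dots,x_n$ in the same way from $\lambda$ and $m$. With $\kappa_T=\int_0^T\int\kappa(\zeta_s,d\theta)ds$, put
\[
L^N=e^{\kappa_T-x^N_0}\,x^N_1\cdots x^N_n,\qquad L=e^{\kappa_T-x_0}\,x_1\cdots x_n .
\]

\begin{lemma}\label{lem:density}
We have $L^N,L\le C_\omega$. On $[0,T]$, the law of $(\omega^N,\mu^N)$ is $L^N\,\bQ(d\omega)\bP_\omega(d\mu)$, and the law of the limiting history is $L\,\bQ$.
\end{lemma}

\begin{proof}
The bound follows from (T3). The $N$-th system and the system with law $\bQ(d\omega)\bP_\omega(d\mu)$ have the same motions and the same fast reactions. They also have the same rule for choosing the abundant reactants of a slow reaction, given its time and mark. They differ only by the factor $\lambda^N$ in the intensity of slow reactions. So $L^N$ is the usual likelihood ratio for a change of intensity of a marked point process \cite[Chapter~VIII]{Br}. The associated local martingale is bounded by the integrable variable $C_\omega$, and hence is a martingale. The same argument applies to $L$. In particular, neither system explodes.
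\end{proof}

\subsection{Estimates given the history}\label{ss:quenched}

Fix $\omega$, put $\xi_t=\mu_t-m_t$, and write $\|\cdot\|_2$ for the norm of $L^2(\bP_\omega)$. A \emph{test pair} on $[0,t]$ consists of bounded measurable maps $\varphi,g:[0,t]\to\cC(\cP_b)$ such that
\[
\varphi_s=P_{t-s}\varphi_t+\int_s^tP_{u-s}g_u\,du .
\]
Its size is $\|\varphi\|_*=\sup_s(\|\varphi_s\|+\|g_s\|)$. We use three such pairs: $(P_{t-s}f,0)$; the pair $(f,-\cA f)$ for $f\in\Dom$; and $(U_{s,t}f,D_sU_{s,t}f)$.

\begin{lemma}\label{lem:mart}
For every test pair and every $s\le t$,
\begin{equation}\label{key}
\la\xi_s,\varphi_s\ra=\la\xi_0,\varphi_0\ra+\int_0^s\Big[\la\beta(\mu_u,\zeta_u)-\beta(m_u,\zeta_u),\varphi_u\ra-\la\xi_u,g_u\ra\Big]du+Z_s(\varphi)+\rho_s .
\end{equation}
Here $Z(\varphi)$ is a $\bP_\omega$-martingale started at $0$ with $\|Z_t(\varphi)\|_2\le C_\omega\|\varphi\|_*N^{-1/2}$, and $|\rho_s|\le C_\omega\|\varphi\|_*(N^{-1}+\delta_N)$.
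\end{lemma}

\begin{proof}
Let $X^i$ be the path of the $i$-th abundant molecule. Let $Y^i$ be the increment of $\varphi_s(X^i_s)+\int^sg_u(X^i_u)du$ accumulated during its lifetime. By the Markov property, $Y^i$ is a continuous martingale, bounded by $C\|\varphi\|_*$. Distinct molecules move independently, so the $Y^i$ are orthogonal. Each fast reaction changes $\la\mu,\varphi\ra$ by $\Delta_r\varphi/N$. Let $Z(\varphi)$ be $N^{-1}\sum_iY^i$ plus the compensated sum of these jumps. Then
\[
\la\mu_s,\varphi_s\ra=\la\mu_0,\varphi_0\ra+\int_0^s\Big[\sum_{r\in R_f}\int\Delta_r\varphi_u\,d\pi^N_r(\mu_u,\zeta_u)-\la\mu_u,g_u\ra\Big]du+Z_s(\varphi)+\rho'_s,
\]
where the contribution $\rho'$ of the slow reactions is at most $Cn\|\varphi\|_*/N$. By \eqref{flow} and Fubini's theorem, $m$ satisfies the same identity with $\pi_r$ in place of $\pi^N_r$ and without the last two terms. Subtracting and using (T2) gives \eqref{key} and the bound on $\rho$.

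By (T2) and Gronwall's inequality, $\bE_\omega|\mu_s|\le C_\omega$ and $|m_s|\le C_\omega$. So the expected number of fast reactions, and the expected number of molecules ever alive, are at most $C_\omega N$. Each of them contributes at most $C\|\varphi\|_*^2/N^2$ to $\bE_\omega Z_t(\varphi)^2$.
\end{proof}

Define
\[
u_N(t)=\sup_{f\in\bB}\|\la\xi_t,f\ra\|_2,\qquad v_N(t)=\sup_{f\in\bB}|\bE_\omega\la\xi_t,f\ra| .
\]
If $F$ is $a$-regular, then \eqref{reg1}, \eqref{reg2} and $1+\alpha\le2$ give
\begin{equation}\label{regest}
\|F(\mu_t)-F(m_t)\|_2\le a\,u_N(t),\qquad|\bE_\omega F(\mu_t)-F(m_t)|\le a\big(v_N(t)+u_N(t)^{1+\alpha}\big).
\end{equation}

\begin{lemma}\label{lem:quenched}
$(i)$ Under (H1), we have $u_N\le C_\omega$ on $[0,T]$, and $\|\la\xi_t,f\ra\|_2\to0$ for all $t\le T$ and $f\in\cC(\cP_b)$. If $f\in\Dom$, then $\|\sup_{t\le T}|\la\xi_t,f\ra|\|_2\to0$.

$(ii)$ Under (H2), we have $u_N\le C_\omega N^{-1/2}$ and $v_N\le C_\omega\vep_N$ on $[0,T]$. If $f\in\Dom$, then $\|\sup_{t\le T}|\la\xi_t,f\ra|\|_2\le C_\omega(\|f\|+\|\cA f\|)N^{-1/2}$.
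\end{lemma}

\begin{proof}
Let $f\in\bB$, and apply \eqref{key} to the pair $(P_{t-s}f,0)$. Let $\nu_s$ be the measure given by (T1) for $\la\beta(\cdot,\zeta_s),P_{t-s}f\ra$. It does not depend on $N$. Minkowski's inequality gives
\begin{equation}\label{gron}
\|\la\xi_t,f\ra\|_2\le\|\la\xi_0,P_tf\ra\|_2+c\bar z\int_0^t\!\!\int\|\la\xi_s,g\ra\|_2\,\nu_s(dg)\,ds+C_\omega(N^{-1/2}+\delta_N).
\end{equation}
Taking the supremum over $f$ and using Gronwall's inequality, we get
\[
u_N(t)\le C_\omega\big(u_N(0)+N^{-1/2}+\delta_N\big).
\]
This proves both bounds on $u_N$.

Next put $u(t)=\sup_{f\in\bB}\limsup_N\|\la\xi_t,f\ra\|_2$. This function is bounded, and it is measurable because $\bB$ is separable. By (H1) and the Feller property, the first term on the right of \eqref{gron} tends to $0$. The reverse Fatou lemma gives $u(t)\le c\bar z\int_0^tu(s)ds$, so $u=0$.

Under (H2), take expectations in \eqref{key} for the same pair and use \eqref{regest}:
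\[
v_N(t)\le v_N(0)+c\bar z\int_0^t\big(v_N(s)+u_N(s)^{1+\alpha}\big)ds+C_\omega(N^{-1}+\delta_N).
\]
Since $u_N^{1+\alpha}\le C_\omega\vep_N$, Gronwall's inequality gives $v_N\le C_\omega\vep_N$.

Finally, apply \eqref{key} to the pair $(f,-\cA f)$ on $[0,T]$. Bound the martingale by Doob's inequality, and the time integral by Minkowski's inequality and \eqref{reg1}. The fixed-time estimates then give the statements on the supremum, with dominated convergence in case $(i)$.
\end{proof}

\begin{lemma}\label{lem:L}
Under (H1), $\bE_\omega|L^N-L|\to0$. Under (H2), for $G$ and $f$ as in Theorem~\ref{thm:rates}$(i)$,
\[
\big|\bE_\omega\big[L^NG(\bar\omega,\la\mu_{T_K},f\ra)\big]-L\,G(\bar\omega,\la m_{T_K},f\ra)\big|\le C_\omega\,\vep_N .
\]
\end{lemma}

\begin{proof}
The time $T_K$ is deterministic under $\bP_\omega$. Complete \eqref{x} by $x^N_{n+1}=\la\mu_{T_K},f\ra$ and $x_{n+1}=\la m_{T_K},f\ra$. Note that $\|\mu_{t_j}-\mu_{t_j-}\|_{\TV}\le C/N$, so Lemma~\ref{lem:quenched} also applies at the times $t_j-$. By (T3), \eqref{reg1} and Lemma~\ref{lem:quenched}$(i)$, $x^N_j\to x_j$ in $L^2$ for every $j$. As $L^N\le C_\omega$, the first claim follows.

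Under (H2), (T3), \eqref{regest} and Lemma~\ref{lem:quenched}$(ii)$ give, for $0\le j\le n+1$,
\[
\bE_\omega(x^N_j-x_j)^2\le C_\omega/N,\qquad|\bE_\omega(x^N_j-x_j)|\le C_\omega\vep_N .
\]
Let $H(x)=e^{\kappa_T-x_0}x_1\cdots x_nG(\bar\omega,x_{n+1})$. Its partial derivatives of order one and two are bounded by $C_\omega$ on the convex set $\bR_+\times[0,c]^n\times\bR$. Taylor's formula at the deterministic point $x$ yields
\[
|\bE_\omega H(x^N)-H(x)|\le C_\omega\sum_j|\bE_\omega(x^N_j-x_j)|+C_\omega\sum_j\bE_\omega(x^N_j-x_j)^2\le C_\omega\vep_N .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}\label{ss:end}

\noindent{\bf Step 1. Truncated and first-order networks.} By Lemma~\ref{lem:density}, the distance between the laws of the two histories on $[0,T]$ is at most $\bE_{\bQ}|\bE_\omega L^N-L|$. This tends to $0$ by Lemma~\ref{lem:L} and dominated convergence. Under (H2), integrating the second bound of Lemma~\ref{lem:L} against $\bQ$ gives Theorem~\ref{thm:rates}$(i)$. The total variation bound is the case where $G$ does not depend on $x$.

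For any nonnegative functional $W$ of the $N$-th system, Lemma~\ref{lem:density} gives
\begin{equation}\label{anneal}
\bE[W]\le\bE_{\bQ}\big[C_\omega\,\bE_\omega W\big].
\end{equation}
Hence, by Lemma~\ref{lem:quenched}, $\sup_{t\le T}|\la\xi^N_t,f\ra|\to0$ in probability for $f\in\Dom$. Under (H2), its second moment is at most $C(\|f\|+\|\cA f\|)^2/N$. The case $f=1$ shows that $\sup_{t\le T}(|\mu^N_t|+|m^{\omega^N}_t|)$ is tight. The set of functions defining $\|\cdot\|_{\BL}$ is compact in $\cC(\cP_b)$, and $\Dom$ is dense. So $\sup_{t\le T}\|\xi^N_t\|_{\BL}\to0$ in probability.

\smallskip
\noindent{\bf Step 2. The bounded-Lipschitz rate.} Assume (H2), and fix $\omega$ and a time $t\le T$, which may depend on $\omega$. Embed $E$ in a large flat torus with characters $e_k$, $k\in\mathbf Z^d$. If $f\in\bB$ is $1$-Lipschitz, each $f(x,\cdot)$ extends to the torus with Lipschitz norm at most $C$. Its Fourier coefficients then satisfy $\sum_k(1+|k|^2)|\hat f(x,k)|^2\le C$. Multiplying them by $e^{-a|k|^2}$, that is, applying the heat semigroup, changes $f$ by at most $C\sqrt a$ in supremum norm. By the Cauchy--Schwarz inequality,
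\[
\|\xi_t\|_{\BL}\le C\sqrt a\,(|\mu_t|+|m_t|)+C\sum_{x\in\cT_b}\Big(\sum_k\frac{e^{-2a|k|^2}}{1+|k|^2}\,|\la\xi_t,\1_xe_k\ra|^2\Big)^{1/2}.
\]
Lemma~\ref{lem:quenched}$(ii)$ gives $\bE_\omega|\la\xi_t,\1_xe_k\ra|^2\le C_\omega/N$ for every $k$. For $a\le1/2$, the sum $\sum_ke^{-2a|k|^2}/(1+|k|^2)$ is $O(1)$ if $d=1$, $O(\log(1/a))$ if $d=2$, and $O(a^{1-d/2})$ if $d\ge3$. Take $a=1/N$ if $d\le2$ and $a=N^{-2/d}/2$ if $d\ge3$, and use \eqref{anneal}. This gives Theorem~\ref{thm:rates}$(ii)$ for these networks.

For a first-order network, no truncation was made and $T_K$ can be replaced by $T$ throughout. This proves Theorem~\ref{thm:rates}$(iii)$.

\smallskip
\noindent{\bf Step 3. Removing the truncation.} For every history, the original and truncated flows agree up to $\tau_K$. So $\bar\omega$ has the same law in the two limiting systems. A slow reaction creates at most $k'$ molecules, and therefore $|m^\omega_t|+|\zeta_t|\le K+k'$ for $t\le\tau_K$.

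The original and truncated $N$-th systems can be coupled so that, outside an event of probability $C\delta_N$, they agree on $[0,T]$ until their mass exceeds $K+k'+1$. This does not happen by time $T^N_K$ if the truncated system satisfies $\sup_{t\le T}|\la\xi^N_t,1\ra|<1$. By Step~1, this condition fails with probability $o(1)$, and with probability $O(1/N)$ under (H2). So the two systems agree on $[0,T^N_K]$ outside an event of probability $o(1)$, which is $O(\vep_N)$ under (H2). All our estimates concern bounded variables, and so they carry over. This proves Theorem~\ref{thm:limit}$(ii)$ and Theorem~\ref{thm:rates}.

\smallskip
\noindent{\bf Step 4. Proof of Theorem~\ref{thm:limit}$(iii)$.} Assume (a). Given $T$ and $a>0$, choose $K$ with $\bP(\tau_K\le T)<a$. Take a maximal coupling of $\bar\omega^N$ and $\bar\omega$, and sample the rest of each system conditionally. With probability at least $1-a-o(1)$, the histories agree on $[0,T]$ and $\tau_K>T$. On this event $M^N-M=\xi^N$ on $[0,T]$. Part $(ii)$ then gives (c), with limit $M$.

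Convergence in $D_{\cM}[0,\infty)$ implies compact containment, so (c) implies (b). Finally, the mass of $m^\omega+\zeta$ at time $\tau_K$ is at least $K$. Part $(ii)$ thus gives
\[
\bP(\tau_K\le T)\le\liminf_N\bP\Big(\sup_{t\le T}|M^N_t|\ge K-1\Big),
\]
so (b) implies (a).\qed

\section{Fluctuations and optimality of the rates}\label{s:further}

\subsection{Proof of Theorem~\ref{thm:CLT}}

By Step~3 above, we may work with the truncated network. Lemma~\ref{lem:L} gives $\bE_{\bQ}\bE_\omega|L^N-L|\to0$, so $L^N$ can be replaced by $L$ in Lemma~\ref{lem:density}. Given $\omega$, the time $T_K$ is deterministic, and stopping at a fixed time is continuous at continuous paths. By dominated convergence, it is enough to prove that for each fixed $\omega$, under $\bP_\omega$, the process $(\sqrt N\la\xi,f_i\ra)_{i\le l}$ converges to a continuous Gaussian process with covariance \eqref{cov}.

\smallskip
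\noindent{\bf Step 1. The martingales.} Let $(\varphi,g)$ be a test pair. With the notation of Lemma~\ref{lem:mart},
\[
N[Z(\varphi)]_s=\frac1N\sum_i[Y^i]_s+\frac1N\sum_{\text{fast reactions in }[0,s]}(\Delta_r\varphi)^2 .
\]
During the life of molecule $i$, It\^o's formula gives $d[Y^i]=d(\varphi^2(X^i))+2\varphi g(X^i)\,ds-2\varphi(X^i)\,dY^i$. Summing over the molecules,
\begin{align*}
\frac1N\sum_i[Y^i]_s={}&\la\mu_s,\varphi_s^2\ra-\la\mu_0,\varphi_0^2\ra+2\int_0^s\la\mu_u,\varphi_ug_u\ra\,du\\
&-\frac1N\sum_{\text{fast reactions in }[0,s]}\Delta_r(\varphi^2)-\frac2N\sum_i\int_0^s\varphi_u(X^i_u)\,dY^i_u+O(n/N).
\end{align*}
The sum of stochastic integrals, divided by $N$, has variance $O(1/N)$ by orthogonality. The two normalised sums over fast reactions differ from their compensators by martingales of variance $O(1/N)$. The compensators converge by (T2) and Lemma~\ref{lem:quenched}$(i)$: expanding $(\Delta_r\varphi)^2$ into products shows that their integrands satisfy \eqref{reg1}, exactly as in Lemma~\ref{lem:tame}.

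By polarisation, for two test pairs $(\varphi,g)$ and $(\psi,g')$, the bracket $N[Z(\varphi),Z(\psi)]_s$ converges in probability to
\begin{align*}
V_s(\varphi,\psi)={}&\la m_s,\varphi_s\psi_s\ra-\la m_0,\varphi_0\psi_0\ra+\int_0^s\la m_u,\varphi_ug'_u+\psi_ug_u\ra\,du\\
&+\int_0^s\sum_{r\in R_f}\int\big[\Delta_r\varphi_u\Delta_r\psi_u-\Delta_r(\varphi_u\psi_u)\big]\,d\pi_r(m_u,\zeta_u)\,du .
\end{align*}
This function is deterministic and continuous in $s$, and the jumps of $\sqrt NZ(\varphi)$ are $O(N^{-1/2})$. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, finitely many martingales $\sqrt NZ(\varphi)$, each stopped at the end of its interval, converge jointly to continuous Gaussian martingales with brackets $V$.

This step used only (H1). It therefore applies to any deterministic sequence of initial measures converging to $m_0$. Conditioning on $\mu^N_0$, we see that the limiting martingales are independent of the limit of $\sqrt N\xi_0$. The latter is a white noise with intensity $m_0$.

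\smallskip
\noindent{\bf Step 2. Finite-dimensional distributions.} Apply \eqref{key} with $\varphi_s=U_{s,t}f$ and $g_s=D_s\varphi_s$. The integrand in \eqref{key} is then the remainder estimated in \eqref{reg2}. By Lemma~\ref{lem:quenched}$(ii)$, it is $O(\vep_N)$ in $L^1$. Since $\alpha>0$, we have $\sqrt N\vep_N\to0$, and so
\[
\sqrt N\la\xi_t,f\ra=\sqrt N\la\xi_0,\varphi_0\ra+\sqrt NZ_t(\varphi)+o(1)\quad\text{in }L^1 .
\]
By Step~1, finitely many such variables converge jointly to a Gaussian vector. The covariance is $\la m_0,\varphi_0\psi_0\ra+V_t(\varphi,\psi)$, which is \eqref{cov}.

\smallskip
\noindent{\bf Step 3. Tightness.} Apply \eqref{key} to $(f,-\cA f)$ and multiply by $\sqrt N$. The initial term converges, the martingale has a continuous limit, and $\sqrt N\rho\to0$ uniformly. The remaining term is the time integral of a process bounded in $L^2$, by Lemma~\ref{lem:quenched}$(ii)$. By the Cauchy--Schwarz inequality, its $1/2$-H\"older norm is bounded in $L^2$. So $\sqrt N\la\xi,f\ra$ is tight, with continuous limit points.\qed

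\subsection{Proof of Proposition~\ref{prop:sharp}}

In these examples all molecules stay at one point, each $\varrho_r$ is the Dirac mass at that point, and $\Gamma(0)=1$. A molecule written on both sides of a reaction is a catalyst. Initially there is no scarce molecule, and each abundant species has an independent Poisson number of molecules with mean $N$.

\smallskip
$(i)$ Take one abundant species $A$, with $X$ molecules, and one scarce species $S$. Let $T=1$ and $K=2$. The only reaction is $\emptyset\mapsto S$, with $\Psi=\1_A$ and $h(a)=1+|a-1|^{1+\alpha}$. In the limit, no reaction occurs by time $1$ with probability $e^{-1}$. In the $N$-th system this probability is
\[
e^{-1}\,\bE\exp\big(-|X/N-1|^{1+\alpha}\big)\le e^{-1}-cN^{-(1+\alpha)/2},
\]
because $\bP(|X/N-1|\ge N^{-1/2})$ has a positive limit. For the mass-action reaction $A\mapsto A+S$ with $h=1$, the same probability is
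\[
\bE\,e^{-X/N}=\exp\big(-N(1-e^{-1/N})\big)=e^{-1}\Big(1+\frac1{2N}+O(N^{-2})\Big).
\]

$(ii)$ Take scarce species $S,S'$, abundant species $A,B$, and the reactions
\[
\emptyset\mapsto S,\quad 2S+A\mapsto2S+2A,\quad A+B\mapsto A+2B,\quad A+B\mapsto A,\quad B\mapsto B+S',
\]
all with $h=1$. In both systems, the number of $S$ is a unit Poisson process $\Pi$. In the limit, the mass of $A$ is $\exp\int_0^t\Pi_s(\Pi_s-1)ds$ and the mass of $B$ stays equal to $1$. So there is no explosion, and $S'$ is created at rate $1$, independently of $\Pi$.

Let $j$ be the least positive integer with $j(j-1)\ge2\log N$. Let $\mathcal E$ be the event that $\Pi_1\ge j$ and some $S'$ is created during $(3,4]$. In the limit, $\mathcal E$ has probability $(1-e^{-1})\bP(\Pi_1\ge j)$.

Consider the $N$-th system, conditioned on a path of $\Pi$ with $\Pi_1\ge j$. During $[1,2]$, each $A$ splits at rate at least $2\log N$. So the number of $A$ at time $2$ dominates a sum of $\mathrm{Poisson}(N)$ independent geometric variables with mean $N^2$. This sum has mean $N^3$ and variance at most $2N^5$. With probability at least $1-8/N$, the mass of $A$ is therefore at least $N^2/2$ from time $2$ on.

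Given the evolution of $A$, the molecules $B$ form a critical birth and death process, run at a speed equal to the mass of $A$. With unit rates, one ancestor has descendants at time $u$ with probability $1/(1+u)$. On the previous event, $B$ thus survives until time $3$ with probability at most $N/(1+N^2/2)\le2/N$. Hence $\mathcal E$ has probability at most $(10/N)\bP(\Pi_1\ge j)$.

For large $N$, the total variation distance is then at least $\frac12\bP(\Pi_1\ge j)\ge1/(2e\,j!)$. Since $j=O(\sqrt{\log N})$, this is $N^{-o(1)}$.\qed

\appendix
\section{Proof of Theorem~\ref{thm:MP}}\label{s:app}

In the setting of \cite{PV}, $\cC^{2,\bot}$ is a dense subalgebra of $\cC(\cP)$ contained in $\Dom$. Their standing Assumption (A0), applied to a single molecule, says that the martingale problem for $(\cA,\cC^{2,\bot})$ is well posed. We first show that weak solutions are mild solutions. The argument follows that of \cite[Proposition~4.9.19]{EK}.

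\begin{lemma}\label{lem:mild}
Let $(\beta^\pm_t)_{t\le T}$ be bounded measurable families of nonnegative measures, and let $\beta=\beta^+-\beta^-$. Let $(m_t)_{t\le T}$ be a weakly continuous family of finite nonnegative measures such that
\[
\la m_t,f\ra=\la m_0,f\ra+\int_0^t\big(\la m_s,\cA f\ra+\la\beta_s,f\ra\big)ds,\qquad f\in\cC^{2,\bot}.
\]
Then $m_t=m_0P_t+\int_0^t\beta_sP_{t-s}\,ds$.
\end{lemma}

\begin{proof}
Adding $\int_0^t\beta^-_sP_{t-s}ds$ to $m_t$, we may assume that $\beta\ge0$. For $t>T$ put $\beta_t=0$ and $m_t=m_TP_{t-T}$. For $q>0$, set
\[
\nu=\int_0^\infty e^{-qt}m_t\,dt,\qquad\sigma=m_0+\int_0^\infty e^{-qt}\beta_t\,dt .
\]
Then $\la\nu,qf-\cA f\ra=\la\sigma,f\ra$ for $f\in\cC^{2,\bot}$, and in particular $q|\nu|=|\sigma|$. If these masses are not zero, the normalised measures $\bar\nu$ and $\bar\sigma$ satisfy
\[
\la\bar\nu,\cA'f\ra=0,\qquad\text{where }\cA'f=\cA f+q(\la\bar\sigma,f\ra-f).
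\]
The operator $\cA'$ is defined on a dense algebra and satisfies the positive maximum principle. By Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK}, its martingale problem has a stationary solution with marginal $\bar\nu$. This martingale problem is well posed, being a bounded jump perturbation of a well-posed one \cite[Section~4.10]{EK}. Its solution is the motion restarted from $\bar\sigma$ at rate $q$, whose only stationary law is $q\int_0^\infty e^{-qt}\bar\sigma P_t\,dt$. Hence $\nu=\int_0^\infty e^{-qt}\sigma P_t\,dt$ for every $q>0$. Inverting the Laplace transform gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MP}]
If $\tau_\infty=\infty$ a.s., the chain rule and compensation of the jumps show that $M$ solves the local martingale problem.

Conversely, let $\widetilde M=\widetilde m+\widetilde\zeta$ be a solution. Its local martingales become bounded martingales when stopped at the first time that $|\widetilde M|\ge K$. By linearity we may take $F$ complex-valued. We use twice the fact that a local martingale of constant modulus is constant.

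\smallskip
\noindent{\bf Step 1. The scarce masses are integers.} Take $f=\1_x$ with $x\in\cT_s$, and $F(a)=e^{2\pi ia}$. Then \eqref{MP} vanishes, so $F(\la\widetilde M_t,\1_x\ra)$ is constant. Thus $\widetilde\zeta$ takes integer values and is piecewise constant.

\smallskip
\noindent{\bf Step 2. The abundant part is the flow.} Let $f\in\cC^{2,\bot}$ vanish on the scarce species, and put
\[
I_t=\int_0^t\big(\la\widetilde m_s,\cA f\ra+\la\beta(\widetilde m_s,\widetilde\zeta_s),f\ra\big)ds .
\]
Take $F(a)=e^{iua}$ and integrate by parts. This shows that $\exp\{iu(\la\widetilde m_t,f\ra-I_t)\}$ is a local martingale, so it is constant. Letting $u$ range over the rationals, we get $\la\widetilde m_t,f\ra=\la\widetilde m_0,f\ra+I_t$. The graph of $\cA$ is separable, so a.s.\ this holds for all such $f$ at once. By Lemma~\ref{lem:mild} and Theorem~\ref{thm:limit}$(i)$, $\widetilde m$ is the flow driven by $\widetilde\zeta$. In particular, $\widetilde m_t$ is a fixed measurable function of $M_0$ and $(\widetilde\zeta_s)_{s<t}$.

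\smallskip
\noindent{\bf Step 3. The law of the jumps.} Take $F(a)=e^{ia}$ and $f=\sum_{x\in\cT_s}u_x\1_x$, and apply Fourier inversion in $u\in[0,2\pi]^{\cT_s}$. For every scarce configuration $\sigma$, we find that
\[
\1_{\{\widetilde\zeta_t=\sigma\}}-\int_0^t\sum_{r\in R_s}\Lambda_r(\widetilde M_s)\big(\1_{\{\widetilde\zeta_s+s_r=\sigma\}}-\1_{\{\widetilde\zeta_s=\sigma\}}\big)ds
\]
is a local martingale. Integrate $\1_{\{\widetilde\zeta_{t-}=\sigma'\}}$ against it, for $\sigma'\ne\sigma$. This shows that the jumps of $\widetilde\zeta$ from $\sigma'$ to $\sigma$ have intensity
\[
\1_{\{\widetilde\zeta_{t-}=\sigma'\}}\sum_{r:\,s_r=\sigma-\sigma'}\Lambda_r(\widetilde M_{t-}).
\]
By Step~2, this is the same predictable function of $M_0$ and $\widetilde\zeta$ as the one that defines $M$. The law of a marked point process is determined by its initial law and its compensator in its own filtration \cite{Ja}. So $\widetilde M$ and $M$ have the same law until their mass reaches $K$, for every $K$. Since $\widetilde M$ is c\`adl\`ag on $[0,\infty)$, its mass is locally bounded. Hence $\tau_\infty=\infty$ a.s., and the two laws coincide.
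\end{proof}

\end{document}
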